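\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\ee}{\mathbf e}
\newcommand{\ep}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Exp}{\operatorname{Exp}}

\title{\bf Two-term asymptotics for lattice points in geodesic balls
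of step-two nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\noindent{\bf Abstract.}
We count the points of an arbitrary lattice in the balls of an arbitrary
left-invariant Riemannian or sub-Riemannian metric on a simply connected
nilpotent Lie group of step two and homogeneous dimension $Q$. Unless the group
is the three-dimensional Heisenberg group, a ball of radius $R$ contains
$c_0R^Q+c_1R^{Q-2}+o(R^{Q-2})$ lattice points, uniformly in its center.
The coefficient $c_1$ is the sum of a volume term and finitely many periodic
Bernoulli polynomials in the center, attached to rational hyperplanes along which
the Carnot--Carath\'eodory distance is singular. The remainder admits a power
saving for all algebraic metrics, but no rate is possible in general. On the
exceptional group the error in the one-term asymptotic is $O(R^2\log R)$ and
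$\Omega(R^2\log\log R)$. In particular, the correct order of the error in Pansu's
counting theorem is $Q-2$ for every step-two group, every lattice and every
left-invariant Riemannian metric. We also obtain asymptotics in shells of width
$1/R$. The proof combines the geometry of minimizing geodesics, subanalytic
geometry and van der Corput's estimates.

\tableofcontents

\section{Introduction}

The circle problem of Gauss asks how well the number of lattice points in a large
ball is approximated by its volume. The infimum of the admissible exponents in
the error is called the \emph{correct order}. For every lattice in $\R^n$ with
$n\ge5$ the error is $O(R^{n-2})$ by a theorem of G\"otze \cite{Go}, and $\Z^n$
shows that this is optimal.

Garg, Nevo and Taylor \cite{GNT} brought the problem to the Heisenberg groups
$\HH^n$. They considered the gauges $(|x|^\alpha+A|t|^{\alpha/2})^{1/\alpha}$ and
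found the correct order $Q-2$ for $\alpha=2$, $A=1$, where $Q$ is the homogeneous
dimension. For the Cygan--Kor\'anyi gauge, Gath showed that the correct order is
$Q-2$ on $\HH^1$ \cite{Ga1} and is smaller for $n\ge3$ \cite{Ga2}; see \cite{MY}
for further progress. Mao \cite{Mao} then treated such gauges on all step-two
groups, for lattices of product form, with error terms of size $R^{Q-2}$ or
larger. All these works rest on an explicit formula for the gauge.

The intrinsic version of the problem concerns the balls of a left-invariant
\emph{geodesic} metric. In the Riemannian case it amounts to counting the homotopy
classes of paths of length at most $R$ between two points of a compact
nilmanifold. Pansu \cite{Pa} proved that the count is asymptotic to $c_0R^Q$. For
word metrics in step two, Stoll \cite{St} obtained the error $O(R^{Q-1})$; see
also \cite{BL,DM}. For Riemannian and sub-Riemannian metrics in step two,
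Le Donne, Nalon, Nicolussi Golo and Ryoo \cite{LNNR} showed that the \emph{volume}
of a ball is $cR^Q+O(R^{Q-2})$, and that this error is $o(R^{Q-2})$ only for
Carnot metrics. Passing from volume to lattice points with a fundamental domain
costs $O(R^{Q-1})$, and we know of no better bound for the count in this
generality. One obstacle is that the balls have no usable formula in general.
They need not be convex, and their singularities have been described only for
special groups.

In this paper we find the second term of the counting function for all such
metrics and all lattices.

\subsection{Notation}

We write $\ee(s)=e^{2\pi is}$ and $\widehat\phi(\xi)=\int\phi(x)\ee(-\xi\cdot x)dx$.
The periodic Bernoulli functions are $\psi(s)=\{s\}-\frac12$ and
$\mathbf B_2(s)=\{s\}^2-\{s\}+\frac16$. Hausdorff measure is denoted by $\cH^k$.
For a subset $E$ of a product, $E(x)$ is its slice over $x$. Implicit constants,
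and the exponent $\eta>0$, may depend on the group, the metric and the lattice,
and may change from line to line. They never depend on the base points. The
radius $R$ is always large.

\subsection{Step-two nilpotent Lie groups}\label{ss:groups}

Let $\G$ be a connected, simply connected nilpotent Lie group of step exactly two,
with Lie algebra $\fg$. Let $d$ be the left-invariant length metric defined by an
inner product on a subspace $\mathfrak h$ generating $\fg$. The case
$\mathfrak h=\fg$ is the Riemannian one. Let $\fg_1$ be the orthogonal complement
of $\mathfrak h\cap[\fg,\fg]$ in $\mathfrak h$, so that $\fg=\fg_1\oplus[\fg,\fg]$.
Identify $\fg_1$ isometrically with $\R^q$, and $[\fg,\fg]$ with $\R^m$. Then
\[
(x,t)\circ(x',t')=\bigl(x+x',\,t+t'+\tfrac12[x,x']\bigr),\qquad Q=q+2m,
\]
and the dilations are $(x,t)\mapsto(rx,r^2t)$. We have $q\ge2$, with equality only
for $\G=\HH^1$. For $\tau\in\R^m$ define the skew-symmetric matrix $J_\tau$ by
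$J_\tau x\cdot x'=\tau\cdot[x,x']$. The map $\tau\mapsto J_\tau$ is injective.

Put $S=\sum z_jz_j^{\mathsf T}$, where $(z_j)$ is an orthonormal basis of
$\mathfrak h\cap[\fg,\fg]$. For $u\in L^2([0,1],\R^q)$ let $x_u(s)=\int_0^su$ and
$\cA(u)=\frac12\int_0^1[x_u,u]$. Minimizing energy instead of length, we see that
$d(0,(x,t))^2$ equals
\begin{equation}\label{FS}
F_S(x,t):=\min\bigl\{\|u\|_2^2+|z|^2:\ x_u(1)=x,\ \cA(u)+S^{1/2}z=t\bigr\}.
\end{equation}
We use this definition for every positive semidefinite matrix $S$. The function
$F:=F_0$ is the squared Carnot--Carath\'eodory distance of the asymptotic cone,
and $B:=\{F\le1\}$ is its unit ball. Note that
\begin{equation}\label{scale}
F_S(rx,r^2t)=r^2F_{S/r^2}(x,t).
\end{equation}

Let $\Gamma$ be any lattice in $\G$. It meets $\R^m$ in a lattice and projects onto
a lattice $\Lambda\subset\R^q$ \cite[Chapter II]{Ra}. We choose the coordinates on
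$\R^m$ so that $\Gamma\cap\R^m=\Z^m$. The covolume of $\Gamma$ for Lebesgue measure
is then the covolume $|\Lambda|$ of $\Lambda$. For $g=(x_g,t_g)$ and $h=(x_h,t_h)$
we study
\[
\cN(R;g,h):=|\Lambda|\cdot\#\{\gamma\in\Gamma:\ d(g,\gamma h)\le R\}.
\]
We call $d$ \emph{algebraic} if $\mathfrak h$ has an orthonormal basis in the span
of $\log\Gamma$ over the real algebraic numbers.

The second term involves the following notion. A linear hyperplane
$H=\nu^\perp\subset\R^q$, $|\nu|=1$, is a \emph{wall} if $F$ fails to be
differentiable throughout a nonempty relatively open subset of $H\times\R^m$.
Its \emph{weight} is
\[
\omega_H:=\frac Q4\int_{B\cap(H\times\R^m)}j_H,\qquad
j_H(x,t):=\lim_{s\downarrow0}\frac{2F(x,t)-F(x+s\nu,t)-F(x-s\nu,t)}s .
\]
We shall see that there are finitely many walls and that their weights are
positive. A wall is \emph{rational} if $H=k_H^\perp$ for a primitive vector $k_H$
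of the dual lattice $\Lambda^*$. Let $\pi_H$ be the orthogonal projection onto $H$.
The wall is \emph{Diophantine} if, for some $A$, we have
$|\pi_Hk|\gtrsim|k|^{-A}$ whenever $k\in\Lambda^*$ and $\pi_Hk\ne0$. Rational
walls are Diophantine. Finally, for $a\in\R^q$ put
\begin{equation}\label{coef}
c_S:=\frac Q8\int_B S\nabla_tF\cdot\nabla_tF,\qquad
\fc(a):=c_S-\sum_{H\text{ rational wall}}\frac{\omega_H}{|k_H|^2}\,
\mathbf B_2(k_H\cdot a).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm1}
Suppose that $\dim\G\ge4$. Then, uniformly in $g,h\in\G$,
\begin{equation}\label{main}
\cN(R;g,h)=\vol(B)R^Q+\fc(x_h-x_g)R^{Q-2}+o(R^{Q-2}).
\end{equation}
If all walls are Diophantine, the remainder is $O(R^{Q-2-\eta})$ for some
$\eta>0$. This holds whenever $d$ is algebraic. There are no walls at all if
$m=1$, if $\G$ is free of step two, or if every $J_\tau^2$ is scalar, as on
Heisenberg-type groups.
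\end{theorem}

The excluded group has no second term of this kind.

\begin{theorem}\label{thm2}
If $\G=\HH^1$, then $\cN(R;g,h)=\vol(B)R^4+O(R^2\log R)$ uniformly in $g,h$, and
\[
\liminf_{R\to\infty}\frac{\cN(R;g,g)-\vol(B)R^4}{R^2\log\log R}<0 .
\]
\end{theorem}

\begin{corollary}\label{cor1}
The correct order of $\sup_{g,h}|\cN(R;g,h)-\vol(B)R^Q|$ is at most $Q-2$. It
equals $Q-2$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $S\ne0$, and in particular whenever $d$ is Riemannian;
\item there is a rational wall;
\item $\G=\HH^1$.
\end{enumerate}
If all walls are Diophantine, for instance if $d$ is algebraic, it is smaller than
$Q-2$ in every other case.
\end{corollary}

Walls do occur, and the Diophantine hypothesis cannot be dropped.

\begin{theorem}\label{thm3}
For every $m\ge2$ there are examples with $S=0$ of the following two kinds.
\begin{enumerate}[\rm(i)]
\item A group, a metric and a lattice for which $\fc$ is nonconstant and
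$\fc(0)<0$.
\item A group and a metric such that, given any positive function
$\varphi(R)\to0$, some lattice has $\fc\equiv0$ and
$\cN(R;0,0)<\vol(B)R^Q-\varphi(R)R^{Q-2}$ for arbitrarily large $R$.
\end{enumerate}
\end{theorem}

Upper bounds for the number of lattice points near gauge spheres are given in
\cite{CT,Mao}. Near geodesic spheres we obtain an asymptotic formula.

\begin{corollary}\label{cor2}
Suppose that $\dim\G\ge4$ and fix $c>0$. Uniformly for $c/R\le\delta\le1$,
\[
\cN(R+\delta;g,h)-\cN(R;g,h)=(1+o(1))\,Q\vol(B)R^{Q-1}\delta .
\]
If all walls are Diophantine, this holds for $R^{-1-\eta}\le\delta\le1$. In all
cases the gaps between consecutive values of $d(g,\gamma h)^2$, $\gamma\in\Gamma$,
tend to zero.
\end{corollary}

\begin{remark}
(1) Corollary \ref{cor2} needs no irrationality assumption. Its analogue is false
for $\Z^n$, and for the gauge $(|x|^2+|t|)^{1/2}$ on the integer Heisenberg group,
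because the squared lengths are then integers.

(2) The proof also shows that a $d$-ball has volume
$\vol(B)R^Q+c_SR^{Q-2}+O(R^{Q-2-\eta})$, which refines the volume estimate of
\cite{LNNR}. Thus for $\dim\G\ge4$ the discrepancy between $\cN$ and the volume is
uniformly $o(R^{Q-2})$ exactly when there is no rational wall.

(3) We do not compute $\eta$. Our results concern geodesic balls and do not change
the known exponents for the Cygan--Kor\'anyi gauge.
\end{remark}

\subsection{Method and outline of this paper}

We first sum over the commutator variable $t$. Since the balls form a subanalytic
family, each slice contains as many lattice points as its volume predicts, up to
$O(R^{2m-2})$. This is Davenport's principle in the o-minimal form of Barroero and
Widmer \cite{BW}. We gain a power of $R$ over it by showing that the geodesic
equations exclude flat slices when $m\ge2$, and paraboloids when $m=1$.

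What remains is a Riemann sum, of mesh $1/R$, for the slice volume
$V(x)=|B(x)|$. It must be evaluated up to $o(R^{-2})$. For $m\ge2$ we prove that
$V$ is Lipschitz, so that its Laplacian is a measure. Only the part of this
measure carried by affine hyperplanes contributes at order $R^{-2}$. The main
geometric step shows that these hyperplanes pass through the origin and are
exactly the walls. For $m=1$ the function $V$ has a square-root singularity, which
we handle by writing $V$ as a superposition of Riesz means of ellipsoids.

Section \ref{s:pre} collects the tools and states five lemmas, from which the main
results are deduced in Section \ref{s:main}. The lemmas are proved in Sections
\ref{s:vert}--\ref{s:walls}.

\section{Preliminaries}\label{s:pre}

Throughout, \emph{subanalytic} means globally subanalytic. A \emph{constructible}
function is a finite sum of products of subanalytic functions and logarithms of
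positive subanalytic functions. Such functions are definable in the o-minimal
structure $\R_{\mathrm{an,exp}}$. Besides cell decomposition and dimension theory
\cite{DMi}, we use the following facts.

\begin{enumerate}[(T1)]
\item Sets defined by first-order formulas from subanalytic sets are subanalytic.
A subanalytic function of $\delta>0$ is $O(\delta^{-A})$ as $\delta\to0$, for some
$A$. A constructible function is analytic off a closed subanalytic set of lower
dimension. Convergent parametric integrals of subanalytic functions are
constructible \cite{CLR,CM1}. A bounded constructible function $\phi(y,s)$ tends
to a constructible function of $y$ as $s\downarrow0$, at a power rate for each
$y$. The last assertion follows from the preparation theorem (see \cite{CM1}),
which expands $\phi$, piecewise in $y$, in monomials $s^{j/N}\log^ls$ with $l\ge0$.

\item In a definable family, the number of components of a section by a line is
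bounded, and so is the number of intervals of monotonicity of a function on a
line. Hence the variation of such a function on a segment is at most a constant
times its supremum there. Members of dimension at most $k$ of a bounded definable
family have $\cH^k$-measure $O(r^k)$ in each ball of radius $r$, and can be
covered by $O(\delta^{-k})$ balls of radius $\delta\le1$; see \cite{YC}.

\item Let $\phi$ be locally Lipschitz and definable on $\R^n$, and let $C$ be
definable with $\dim C\le n-1$. Call a point of $C$ \emph{regular} if, near it, $C$
is a $C^1$ hypersurface and $\phi$ is $C^1$ up to the boundary on either side. The
other points of $C$ form a set of dimension at most $n-2$. Indeed, the frontier of
the graph of $\nabla\phi$ has dimension less than $n$, so its fiber over a generic
point of $C$ is finite, while one-sided cluster sets are connected.

\item (Cluckers--Miller \cite[Theorem 1.2]{CM2}.) Let $w$ be integrable and
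constructible on an open subanalytic set $U$. Let $\Phi:U\to\R^l$ be subanalytic,
and suppose that the preimage of every affine hyperplane is null. Then
$\int_Uw\,\ee(\xi\cdot\Phi)=O(|\xi|^{-\eta})$ on $\R^l$ for some $\eta>0$.
\end{enumerate}

For $p\in\R^q$, $\tau\in\R^m$ and $u(s)=e^{sJ_\tau}p$, put
\[
E_\tau:=\int_0^1e^{sJ_\tau}ds,\qquad \Exp(p,\tau):=(E_\tau p,\cA(u)).
\]
The map $\Exp$ is analytic, and polynomial in $p$. Let $\cK$ be the compact convex
set $\{\tau:\|J_\tau\|\le2\pi(m+1)\}$.

The next proposition is largely known. See \cite{AG} for subanalyticity,
\cite{ABB,Li} for the Lipschitz property and the boundedness of $\tau$, and
\cite{LNNR} for the bound on $F-F_S$, proved there with similar trigonometric
variations. We give a proof because we need uniformity in $S$.

\begin{proposition}\label{prop}
The following statements hold.
\begin{enumerate}[\rm(i)]
\item $F_S(x,t)=\min\{|p|^2+S\tau\cdot\tau:\ \tau\in\cK,\
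\Exp(p,\tau)=(x,t-S\tau)\}$. In particular, $F_{\ep S}(x,t)$ is subanalytic in
$(x,t)\in\G$ and $\ep\ge0$.
\item $F$ is locally Lipschitz, $\frac12\nabla_tF\in\cK$ wherever it exists, and
$0\le F-F_{\ep S}\lesssim\ep$.
\item Let $2(\xi,\tau)$ be the gradient, or a Fr\'echet subgradient, of $F$ at
$(x,t)$, and put $p=\xi-\frac12J_\tau x$. Then $u(s)=e^{sJ_\tau}p$ is the minimizer
defining $F(x,t)$, we have $u(0)+u(1)=2\xi$, and
\begin{equation}\label{HJ}
\Exp(p,\tau)=(x,t),\qquad|p|^2=F(x,t),\qquad\xi\cdot J_\tau x=0 .
\end{equation}
\item $|t|^2\lesssim F\cdot(F-|x|^2)$, and $F-|x|^2\lesssim F\,|\nabla_tF|^2$
wherever $F(x,\cdot)$ is differentiable.
\item Near a point at which $F$ is analytic, $F_{\ep S}$ is analytic in
$(x,t,\ep)$ up to $\ep=0$, and
$\partial_\ep F_{\ep S}|_{\ep=0}=-\frac14S\nabla_tF\cdot\nabla_tF$.
\end{enumerate}
\end{proposition}

\begin{proof}
The minimum in \eqref{FS} is attained, since $\cA$ is weakly continuous on bounded
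sets. If $x_u(1)=x$, integration by parts gives
\begin{equation}\label{dA}
\tau\cdot d\cA_u(v)=\int_0^1J_\tau\bigl(x_u-\tfrac12x\bigr)\cdot v .
\end{equation}

First let $S$ be positive definite. Take a minimizer $u$ and put
$\tau=S^{-1}(t-\cA(u))$. Variations with mean zero show that $u-J_\tau x_u$ is
constant, so $u=e^{sJ_\tau}p$. Let $\lambda=\|J_\tau\|$, and choose orthonormal
$e_1,e_2$ with $J_\tau e_1=\lambda e_2$ and $J_\tau e_2=-\lambda e_1$. There is a
nonzero
\[
v(s)=\sum_{k=1}^{m+1}c_k(e_1\cos2\pi ks+e_2\sin2\pi ks)
\]
with $d\cA_u(v)=0$, since this imposes only $m$ linear conditions. The second
variation in the direction $v$ gives
\[
0\le\|v\|_2^2-2\tau\cdot\cA(v)=\sum_kc_k^2\Bigl(1-\frac\lambda{2\pi k}\Bigr).
\]
Thus $\tau\in\cK$. Conversely, each pair $(p,\tau)$ in (i) gives a competitor in
\eqref{FS}, with $z=S^{1/2}\tau$. This proves (i) for definite $S$. In general,
apply it to $S+\delta I$, note that $F_{S+\delta I}\le F_S$, and pass to a
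convergent sequence of pairs $(p,\tau)$ as $\delta\to0$. This proves (i), and also
that $F_{S+\delta I}\to F_S$.

For definite $S$, keeping $u$ fixed gives
$F_S(x,t+t')\le F_S(x,t)+2\tau\cdot t'+S^{-1}t'\cdot t'$. Subdividing the segment
from $t$ to $t+t'$ and then letting $S=\delta I\to0$, we obtain
\[
F(x,t+t')-F(x,t)\le2\max_{\tau\in\cK}\tau\cdot t' .
\]
The triangle inequality
$F(x+x',t+\frac12[x,x'])^{1/2}\le F(x,t)^{1/2}+|x'|$ now shows that $F$ is locally
Lipschitz. By (i), $F_{\ep S}(x,t)\ge F(x,t-\ep S\tau)$ for some $\tau\in\cK$.
This proves (ii).

In (iii), any minimizer $u$ is a critical point of
$\|u\|_2^2-2\xi\cdot x_u(1)-2\tau\cdot\cA(u)$. By \eqref{dA},
$u=\xi+J_\tau(x_u-\frac12x)$. All the assertions follow, the last one from
$|u(0)|=|u(1)|$.

For (iv), write a minimizer as $u=x+v$, so that $\|v\|_2^2=F-|x|^2$. As $\cA$ is a
bounded quadratic map vanishing on constants, $|t|\lesssim F^{1/2}\|v\|_2$. If
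$\nabla_tF=2\tau$, variations with mean zero give $u'=J_\tau u$, whence
$\|v\|_2\le\|u'\|_2\lesssim|\tau|F^{1/2}$.

Finally, $F_{\ep S}(x,t)=\min_z\{F(x,t-\ep S^{1/2}z)+\ep|z|^2\}$, and the
minimizing $z$ is bounded by (ii). For small $\ep$ it therefore solves
$2z=S^{1/2}\nabla_tF(x,t-\ep S^{1/2}z)$. The implicit function theorem gives (v).
\end{proof}

Set $B_\ep=\{F_{\ep S}\le1\}$, $V_\ep(x)=|B_\ep(x)|$ and $V=V_0$. By (T1),
$V_\ep(x)$ is constructible in $(x,\ep)$. It vanishes for $|x|>1$. We denote the
error in a Riemann sum by
\[
\cD_R(\phi;a):=\frac{|\Lambda|}{R^q}\sum_{x\in a+\Lambda}\phi(x/R)-\int_{\R^q}\phi .
\]

\begin{lemma}\label{Lvert}
With $\ep=R^{-2}$ and $a=x_h-x_g$,
\[
\cN(R;g,h)=R^Q\bigl(\vol(B_\ep)+\cD_R(V_\ep;a)\bigr)+O(R^{Q-2-\eta}).
\]
\end{lemma}

Let $\phi$ be a compactly supported Lipschitz constructible function on $\R^q$, and
let $H$ be an affine hyperplane with unit normal $\nu$. Put
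\[
w_H(x):=\lim_{s\downarrow0}\frac{\phi(x+s\nu)+\phi(x-s\nu)-2\phi(x)}s,\qquad x\in H .
\]
We call $H$ a \emph{crease} of $\phi$ if $w_H$ is not zero almost everywhere on $H$.
Rational and Diophantine creases through the origin are defined as for walls.

\begin{lemma}\label{Lsum}
Such a function $\phi$ has finitely many creases. If they all pass through the
origin, then, uniformly in $a$,
\[
R^2\cD_R(\phi;a)=-\sum_{H\text{ \rm rational crease}}
\frac{\mathbf B_2(k_H\cdot a)}{2|k_H|^2}\int_Hw_H+o(1).
\]
If they are also all Diophantine, the remainder is $O(R^{-\eta})$.
\end{lemma}

\begin{lemma}\label{Lone}
Let $m=1$. If $q\ge3$, then $\cD_R(V;a)=O(R^{-2-\eta})$. If $q=2$, then
$\cD_R(V;a)=O(R^{-2}\log R)$ and
$\liminf_{R\to\infty}R^2\cD_R(V;0)/\log\log R<0$.
\end{lemma}

\begin{lemma}\label{Lwall}
There are finitely many walls. If $H=\nu^\perp$ is a wall, then $\omega_H>0$, and
there is a nonzero quadratic form $\sigma$ on $\R^m$ such that
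\begin{equation}\label{W}
\R\nu=W_\sigma:=\bigcap_{\tau\in\R^m}\ker\prod_{k=1}^{m+1}
\bigl(J_\tau^2+k^2\sigma(\tau)I\bigr).
\end{equation}
If $d$ is algebraic, every wall is Diophantine.
\end{lemma}

\begin{lemma}\label{LV}
Let $m\ge2$. Then $V$ is Lipschitz, its creases are exactly the walls, and
$\int_Hw_H=2\omega_H$ for each wall $H$.
\end{lemma}

\section{Proof of main results}\label{s:main}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Put $v(\ep)=\vol(B_\ep)$. Proposition \ref{prop}(ii) and homogeneity give
\begin{equation}\label{vb}
v(0)\le v(\ep)\le(1+C\ep)^{Q/2}v(0).
\end{equation}
Thus $(v(\ep)-v(0))/\ep$ is constructible and bounded near $0$. By (T1),
$v(\ep)=v(0)+c\ep+O(\ep^{1+\eta})$ for some $c$. To identify $c$, note that
\eqref{scale} implies
\[
\int_\G e^{-F_{\ep S}}=\int_0^\infty e^{-s}s^{Q/2}v(\ep/s)\,ds .
\]
Differentiate at $\ep=0$. Dominated convergence applies by \eqref{vb} and
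Proposition \ref{prop}(ii),(v). Since $\nabla_tF$ is dilation invariant, we get
\[
\frac14\int_BS\nabla_tF\cdot\nabla_tF\ \int_0^\infty e^{-s}s^{Q/2}ds
=c\int_0^\infty e^{-s}s^{Q/2-1}ds ,
\]
so $c=c_S$.

Next, Proposition \ref{prop}(i) gives
$B(x)\subset B_\ep(x)\subset B(x)+\ep S\cK$. The boundary of $B(x)$ has dimension
less than $m$, so $0\le V_\ep-V\lesssim\ep$ by (T2). The variation of $V_\ep-V$ on
every line is therefore $O(\ep)$. Comparing sums with integrals one variable at a
time yields $\cD_R(V_\ep-V;a)=O(\ep/R)$. Lemma \ref{Lvert} now becomes
\[
\cN(R;g,h)=\vol(B)R^Q+c_SR^{Q-2}+R^Q\cD_R(V;x_h-x_g)+O(R^{Q-2-\eta}).
\]

Theorem \ref{thm2} follows from Lemma \ref{Lone}. For $m\ge2$, Lemmas \ref{Lsum},
\ref{Lwall} and \ref{LV} give \eqref{main} and the statements on power savings.
For $m=1$, the space $W_\sigma$ is invariant under $J_1$, and $J_1$ is invertible
on it. Its dimension is thus even, so there are no walls, and Lemma \ref{Lone}
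gives \eqref{main} with a power saving.

If every $J_\tau^2$ is scalar, then $W_\sigma$ is $\{0\}$ or $\R^q$, so again there
are no walls. If $\G$ is free, the orthogonal group of $\R^q$ acts by automorphisms
preserving $F$. The finite set of walls is invariant under this group, and hence
is empty. \qed

\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}

If $c_S=0$, then $S\nabla_tF=0$ almost everywhere, so $F$ is invariant under
translations in the range of $S$. Since $B$ is bounded, $S=0$. The periodic
function $\fc$ has mean $c_S$, and it has a nonzero Fourier coefficient at $k_H$
for each rational wall $H$. Therefore $\fc\equiv0$ if and only if $S=0$ and no wall
is rational. This proves Corollary \ref{cor1}.

For Corollary \ref{cor2}, subtract \eqref{main} at the radii $R+\delta$ and $R$.
The statement on gaps follows because $c>0$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{thm3}}

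Let $r\in\{1,2\}$, and let $\R^q$ be the orthogonal sum
$\bigoplus_{i=1}^r(\R e_i\oplus Y_i)$, where $|e_i|=1$ and $Y_i$ is a copy of
$\R^m$. The only nonzero brackets are $[e_i,y]=y/i\in\R^m$ for $y\in Y_i$. For
$r=1$ this is the group of a star graph, whose cut locus is computed in
\cite{LZ,MM}. We check directly that $H=e_1^\perp$ is a wall.

Write the first block of a control as $(u_1,w_1)$. Replacing it by
$(-u_1(1-s),w_1(1-s))$ preserves $\cA$ and the norm. Hence $F$ is even in the
variable $e_1\cdot x$. By Proposition \ref{prop}(iii), at a point of $H\times\R^m$
where $F$ is differentiable, the minimizer satisfies
\begin{equation}\label{even}
e_1\cdot(u(0)+u(1))=0 .
\end{equation}
Since $\cK$ is compact, every limit of such points also has a minimizer satisfying
\eqref{even}.

Now take nonzero $y\in Y_1$ and $t\in\R^m$ with $y\cdot t=0$. A path ending at
$(y,t)$ projects to a closed curve in the plane spanned by $e_i$ and the copy of
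$t$ in $Y_i$. If $\alpha_i$ is its signed area, then $|t|=\sum_i\alpha_i/i$. The
isoperimetric inequality gives $\|u\|_2^2\ge|y|^2+4\pi|t|$. Equality requires that
the first curve be a circle of area $|t|$, run once at constant speed, and that
the rest of $u$ be the constant $y$. For such a control,
\[
\cA(u)=t+y\int_0^1e_1\cdot x_u .
\]
The minimizers are thus given by the circles whose centers have zero
$e_1$-coordinate. They have $e_1\cdot u(0)=e_1\cdot u(1)\ne0$, contrary to
\eqref{even}. So $F$ is not differentiable at any point of a neighborhood of
$(y,t)$ in $H\times\R^m$, and $H$ is a wall.

Let $\Gamma$ be the lattice generated by the coordinate vectors of $\R^q$.
(The normalization of $\Gamma\cap\R^m$ in Subsection \ref{ss:groups} only
multiplies $\cN$, $\vol$ and $\fc$ by a common constant.) Then $H$ is rational, and
(i) follows from \eqref{coef} and Lemma \ref{Lwall}.

For (ii) take $r=2$ and $P=\R e_1\oplus\R e_2$. The bracket identifies
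$Y_1\oplus Y_2$ with $\operatorname{Hom}(P,\R^m)$. So the rotation of $P$ through
an angle $\vartheta$ extends to a volume-preserving automorphism fixing $\R^m$. Let
$\Gamma_\vartheta$ be the image of $\Gamma$. By \eqref{W}, the normal of any wall is
orthogonal to $\ker J_\tau$ whenever $\sigma(\tau)\ne0$. These kernels span
$Y_1\oplus Y_2$, so the normal lies in $P$. Hence the set $\Theta$ of angles for
which $\Gamma_\vartheta$ has a rational wall is countable and dense.

Let $O_n$ be the set of $\vartheta$ for which the inequality in (ii) holds for some
$R>n$. It is open, because the number of points in a closed ball is upper
semicontinuous in $\vartheta$. It contains $\Theta$ by Theorem \ref{thm1}, since
$\fc(0)<0$ there. By Baire's theorem there is
$\vartheta\in\bigcap_nO_n\setminus\Theta$, and $\Gamma_\vartheta$ has the required
properties. \qed

\section{Proof of Lemma \ref{Lvert}}\label{s:vert}

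Let $\Sigma=\{F=1\}$ and $n=q+m-1$. By (T1) and homogeneity, $F$ is analytic on a
dense, open, dilation-invariant subanalytic set $\Omega$. Then
$\dim(\Sigma\setminus\Omega)<n$. At a point where $\nabla F=2(\xi,\tau)$, Euler's
identity reads
\begin{equation}\label{Euler}
\xi\cdot x+2\tau\cdot t=F .
\end{equation}
In particular, $\Sigma\cap\Omega$ is an analytic hypersurface. Write $t=(t',t_m)$.

\subsection{Analysis of the sphere}

\begin{lemma}\label{Lflat}
Suppose that a nonempty open part of $\Sigma\cap\Omega$ is a graph $t_m=f(x,t')$.
If $m\ge2$, then $f$ is not affine in $t'$. If $m=1$, then $f$ is not a polynomial
of degree at most two.
\end{lemma}

\begin{proof}
By \eqref{HJ}, the analytic map $(x,t)\mapsto(p,\tau)$ on $\Omega$ is a right
inverse of $\Exp$. It is thus a local diffeomorphism, and it takes the graph onto
an open subset of $\{|p|=1\}\times\R^m$.

Let $m\ge2$ and suppose that $f$ is affine in $t'$. After shrinking the graph we
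may assume that $|x|<1$ and that $E_\tau$ is invertible on it. Take a segment in
the graph on which $x$ is constant. There $\tau$ is normal to a fixed hyperplane,
so $\tau=\lambda\tau_0$ with $\tau_0$ fixed. Since $p=E_\tau^{-1}x$, the scalar
$\lambda$ determines $t$, and so it is not constant. Hence
$|E_{\lambda\tau_0}^{-1}x|^2=1$ for $\lambda$ in an interval. The left side extends
meromorphically in $\lambda$ and equals $|x|^2<1$ at $\lambda=0$, a contradiction.

Let $m=1$ and suppose that $f$ is a polynomial of degree at most two. By analytic
continuation, $\cA(e^{sJ_\tau}p)=f(E_\tau p)$ for all $|p|=1$ and $\tau\in\R$.
Taking $\tau=0$ shows that $f(x)=c(1-|x|^2)$. As $\tau\to0$, the right side is
then $O(\tau^2)$, whereas the left side is $\frac\tau{12}|J_1p|^2+O(\tau^2)$. This
contradicts $J_1\ne0$.
\end{proof}

Let $r=2$ if $m\ge2$, and $r=3$ if $m=1$. Fix a finite set of directions $v$, taken
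from $\Z^{m-1}$ in the $t'$-space if $m\ge2$ and from $\Lambda$ if $m=1$, such that
the operators $\partial_v^r$ span all derivatives of order $r$ in that space.

Write $y=(x,t')\in\R^n$. Let $Y\subset\R^n$ be the projection of
\[
(\Sigma\setminus\Omega)\cup\{(x,t)\in\Sigma\cap\Omega:\ \partial_{t_m}F=0\}.
\]
It is compact and subanalytic, and $\dim Y<n$ by Sard's theorem. Over each
component of $\R^n\setminus Y$, the sphere consists of analytic graphs
$f_1<\dots<f_{2l}$, and $B(y)=\bigcup_j[f_{2j-1}(y),f_{2j}(y)]$. By Lemma
\ref{Lflat}, each $f_j$ has a direction $v_j$ with
$\partial_{v_j}^rf_j\not\equiv0$. We add the zero sets of these derivatives to $Y$.
It remains compact and subanalytic, with $\dim Y<n$.

Fix a closed ball in $\R^n$ containing the projections of all $B_\ep$, $\ep\le1$.
Let $U_\delta$ be the set of its points at distance at least $\delta$ from $Y$. By
compactness, Proposition \ref{prop}(ii),(v) and the implicit function theorem,
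there is $M\ge1$ with the following property. For $\ep\le1/M$ and $y\in U_\delta$,
the slice $B_\ep(y)$ consists of as many disjoint intervals as $B(y)$, their
endpoints $f_j^\ep$ are $C^3$ near $y$, and
\begin{equation}\label{der}
M^{-1}\le|\partial_{v_j}^rf_j^\ep(y)|\le M .
\end{equation}
This property of the pair $(\delta,M)$ is first-order and persists when $M$
increases. By (T1) we may take $M=\delta^{-A}$ for small $\delta$.

\subsection{Estimation of the exponential sums}

The set $g^{-1}\Gamma h$ has the form
$\{(x,t):x\in a+\Lambda,\ t\in c(x)+\Z^m\}$. It is invariant under right
multiplication by $h^{-1}\Gamma h$, which contains an element $(v,z)$ for each
$v\in\Lambda$. Therefore
\begin{equation}\label{affine}
c(x+lv)\equiv c(x)+l\bigl(z+\tfrac12[x,v]\bigr)\pmod{\Z^m},\qquad l\in\Z .
\end{equation}
By \eqref{scale}, we must count the points of this set with
$(x/R,t/R^2)\in B_\ep$.

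Replace the sums over $t_1,\dots,t_m$ by integrals, one at a time. The end result
is the main term of the lemma. An integral over $\R$ is an average of sums over
translates of $\Z$. So, after relabeling the coordinates, it suffices to prove,
uniformly in $\theta\in\R^{m-1}$, that
\begin{equation}\label{goal}
\sum_{x\in a+\Lambda}\ \sum_{t'\in c'(x)+\theta+\Z^{m-1}}D(x,t')=O(R^{Q-2-\eta}).
\end{equation}
Here $c=(c',c_m)$, and with $y=(x/R,t'/R^2)$,
\[
D(x,t')=\#\bigl((c_m(x)+\Z)\cap R^2B_\ep(y)\bigr)-R^2|B_\ep(y)| .
\]

By (T2), $D=O(1)$. A ball of radius $\delta\ge1/R$ contains $O(\delta^nR^{Q-2})$ of
the points $y$. The points within distance $\delta$ of $Y$ therefore contribute
$O(\delta R^{Q-2})$.

On each component of $\R^n\setminus Y$, and for $y\in U_\delta$, the function $-D$
is a sum of boundedly many terms $\psi(\pm(R^2f_j^\ep(y)-c_m(x)))$. We sum the
$j$th term along progressions of difference $v_j$. Put $L=R^2$ if $m\ge2$, and
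$L=R$ if $m=1$. There are $O(R^{Q-2}/L)$ progressions. By (T2), each meets the part
of $U_\delta$ in the component in $O(1)$ intervals of length $O(L)$. By \eqref{der}
and \eqref{affine}, the argument of $\psi$ on such an interval agrees modulo one
with a function $\Phi(l)$ satisfying
\[
(LM)^{-1}\le|\Phi^{(r)}|\le M/L .
\]

Recall van der Corput's estimates \cite[Theorems 5.9 and 5.11]{Ti}. If the $r$th
derivative of the phase lies between $\lambda$ and $\alpha\lambda$ in absolute
value, an exponential sum of length $O(L)$ is
$O(\alpha L\lambda^{1/2}+\lambda^{-1/2})$ for $r=2$, and
$O(\alpha^{1/2}L\lambda^{1/6}+L^{1/2}\lambda^{-1/6})$ for $r=3$. In both cases
$\sum_l\ee(k\Phi(l))=O(M^2k^{1/2}L^{5/6})$ for $k\ge1$. The Erd\H os--Tur\'an
inequality with $k\le L^{1/9}$ gives
\[
\sum_l\psi(\Phi(l))=O(M^2L^{8/9}).
\]
Thus the left side of \eqref{goal} is
$O\bigl(R^{Q-2}(\delta+\delta^{-2A}R^{-1/9})\bigr)$. The choice
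$\delta=R^{-1/(18A+9)}$ satisfies $\delta\ge1/R$ and $\ep\le1/M$, and proves the
lemma. \qed

\section{Proof of Lemmas \ref{Lsum} and \ref{Lone}}\label{s:sums}

Fix a basis $v_1,\dots,v_q$ of $\Lambda$ and a smooth even probability density
$\rho$ supported in $(-\frac12,\frac12)$ with $\widehat\rho\ge0$. Put
$\varrho(\xi)=\prod_i\widehat\rho(\xi\cdot v_i)$, and let $K\ge1$. Given a
continuous compactly supported $\phi$, convolve it with $\rho$ at scale $1/(KR)$ in
each direction $v_i$ in turn. Poisson's formula then gives
\begin{equation}\label{Poisson}
\cD_R(\phi;a)=\sum_{k\in\Lambda^*\setminus\{0\}}
\widehat\phi(Rk)\varrho(k/K)\ee(k\cdot a)+O(\cE),
\end{equation}
where
\[
\cE=\sup_{a',\,i}\ \sup_{0<s<1/(2KR)}R^{-q}\sum_{x\in(a'+\Lambda)/R}
|\phi(x+sv_i)+\phi(x-sv_i)-2\phi(x)| .
\]
If $\phi$ is Lipschitz on the segment joining $x\pm sv_i$, the summand is at most
$s$ times the variation of $\partial_{v_i}\phi$ on that segment. These segments are
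disjoint, and those meeting the support of $\phi$ lie on $O(R^{q-1})$ lines.

\subsection{Proof of Lemma \ref{Lsum}}

By (T2), the first derivatives of $\phi$ have uniformly bounded variation on lines.
Hence $\cE\lesssim R^{-2}K^{-1}$. Moreover $\nabla\phi$ is a function of bounded
variation, so the distribution $\Delta\phi$ is a finite measure which does not
charge $\cH^{q-1}$-null sets.

The function $\phi$ is analytic off a closed subanalytic set of dimension less than
$q$. On the complement, $\Delta\phi$ has an integrable constructible density. Up to
a set of dimension at most $q-2$, the exceptional set is a finite disjoint union of
analytic subanalytic graphs over connected open subsets of coordinate hyperplanes.
By (T3), the restriction of $\Delta\phi$ to each graph is surface measure times the
jump of the normal derivative. This jump is constructible by (T1).

The graphs lying in an affine hyperplane $H$ together contribute
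$w_H\cH^{q-1}|_H$. In particular, there are finitely many creases. Every other
graph meets each hyperplane in a null set, so (T4) applies to it. It also applies
to the absolutely continuous part and to $w_H$, with $\Phi$ the identity. Since the
creases pass through the origin, we obtain
\[
-4\pi^2|\xi|^2\widehat\phi(\xi)=\sum_H\widehat{w_H}(\pi_H\xi)+O(|\xi|^{-\eta}),
\qquad\widehat{w_H}(\zeta)=O(|\zeta|^{-\eta}).
\]

Insert this in \eqref{Poisson} and multiply by $R^2$. A nonzero $k\in\Lambda^*$ has
$\pi_Hk=0$ only if $H$ is rational and $k=lk_H$. These terms give
\[
-\frac{\int_Hw_H}{4\pi^2|k_H|^2}\sum_{l\ne0}\frac{\ee(lk_H\cdot a)}{l^2}+O(K^{-1})
=-\frac{\mathbf B_2(k_H\cdot a)}{2|k_H|^2}\int_Hw_H+O(K^{-1}).
\]
The other terms are bounded by a constant times
\[
R^{-\eta}\Bigl(K^q+\sum_H\sum_{\pi_Hk\ne0}|\varrho(k/K)|\,|\pi_Hk|^{-\eta}\Bigr)
\]
when the creases are Diophantine. This is $O(R^{-\eta}K^{q+A\eta})$, and we take
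$K$ to be a small power of $R$. In general, for fixed $K$, the other terms tend to
zero uniformly in $a$ by dominated convergence, since $\widehat{w_H}$ is bounded
and vanishes at infinity. We then let $K\to\infty$. \qed

\subsection{Proof of Lemma \ref{Lone}}

Rescaling $t$ multiplies $V$ by a positive constant, so we may assume that $J=J_1$
has norm one. Put $D=(-J^2)^{1/2}$, and let $x^*$ be the projection of $x$ onto
$\ker(D-I)$. For $0\le\theta<\pi$ define
\[
M_\theta=\Bigl(\frac{\theta D}{\sin\theta D}\Bigr)^2,\qquad
b_\theta(x)=(1-M_\theta x\cdot x)_+ ,
\]
with removable singularities filled in.

\emph{Step 1: a formula for $V$.} Let $|x|<1$. The slice $B(x)$ is the image of a
convex set of controls under $\cA$, so it is an interval. It is symmetric by time
reversal. Its right endpoint is
\[
\inf_{0<\theta<\pi}G(\theta),\qquad
G(\theta):=\frac{1-\theta D\cot(\theta D)x\cdot x}{4\theta}.
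\]
This is a form of the known distance formula in corank one (see \cite{Li}), and
the proof is short. By Wirtinger's inequality, $\|u\|_2^2-4\theta\cA(u)$ is convex
on $\{x_u(1)=x\}$ for $0<\theta\le\pi$. For $\theta<\pi$ its critical point is
$u_\theta=e^{2s\theta J}E_{2\theta}^{-1}x$. The critical value is
$\theta D\cot(\theta D)x\cdot x$, and $\|u_\theta\|_2^2=M_\theta x\cdot x$. So the
endpoint is at most $G(\theta)$, with equality if $\|u_\theta\|_2=1$. If this
happens for no $\theta<\pi$, then $x^*=0$, and $u_\theta$ tends to a critical point
$u_\pi$ of norm at most one. Adding $e^{2\pi sJ}p$ for a suitable $p\in\ker(D-I)$
gives a critical point of norm one, and the endpoint is $G(\pi)$.

Now $G'(\theta)=(M_\theta x\cdot x-1)/(4\theta^2)$, the numerator is nondecreasing,
and $G(\theta)=b_0(x)/(4\theta)+O(\theta)$ near $0$. Integrating the negative part
of $G'$ gives, for all $x\in\R^q$,
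\begin{equation}\label{Riesz}
V=\frac{b_0}{2\pi}+\int_0^\pi\frac{b_0-b_\theta}{2\theta^2}\,d\theta .
\end{equation}
Let $V^\sharp$ be the part of the integral over $(0,1)$, and put
$V^\flat=V-V^\sharp$. Both functions are constructible.

\emph{Step 2: estimation of $V^\flat$.} For $1\le\theta<\pi$, the function
$b_\theta$ is supported where $|x^*|\lesssim\pi-\theta$, and there
$|\nabla b_\theta|\lesssim1+|x^*|(\pi-\theta)^{-2}$. Integration in $\theta$ shows
that $V^\flat$ is Lipschitz. If $x^*\ne0$, then $M_\theta x\cdot x=1$ for at most
one $\theta$. So $V^\flat$ is $C^1$ off the unit sphere and the subspace
$\{x^*=0\}$, which has codimension at least two. Hence $V^\flat$ has no creases,
and $\cD_R(V^\flat;a)=O(R^{-2-\eta})$ by Lemma \ref{Lsum}.

\emph{Step 3: estimation of $V^\sharp$.} The function $\widehat{b_0}(\xi)$ is a
constant times $|\xi|^{-q/2-1}$ times a Bessel function of $2\pi|\xi|$. It and its
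gradient are therefore $O(|\xi|^{-(q+3)/2})$. For $\theta\le1$ we have
$M_\theta=I+O(\theta^2)$, and a linear change of variables gives
\[
|\widehat{b_0}(\xi)-\widehat{b_\theta}(\xi)|\lesssim
|\xi|^{-(q+3)/2}\min\{1,\theta^2|\xi|\},\qquad|\xi|\ge1 .
\]
Consequently $|\widehat{V^\sharp}(\xi)|\lesssim|\xi|^{-(q+2)/2}$.

The function $b_0-b_\theta$ is uniformly Lipschitz and is $O(\theta^2)$. So
$V^\sharp$ is H\"older continuous of order $\frac12$. If $\theta^2\le c(1-|x|)$ with
$c$ small, then $|\nabla(b_0-b_\theta)(x)|\lesssim\theta^2$. It follows that
$V^\sharp$ has Lipschitz constant $O(\kappa^{-1/2})$ on $\{|x|\le1-\kappa\}$.

For $q=2$, take $K=R^5$ in \eqref{Poisson}. Then $\cE\lesssim R^{-3}$, and the sum
is $O(R^{-2}\log R)$.

For $q\ge3$, take $K=R^{5/6}$. The sum in \eqref{Poisson} is
$O(R^{-(q+2)/2}K^{(q-2)/2})=O(R^{-25/12})$. The classical error term
$O(R^{q-2q/(q+1)})$ for Euclidean balls is uniform in the center \cite{Hl}. So
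$O(R^{q-3/2})$ of the points in $\cE$ satisfy $||x|-1|\le R^{-3/2}$. By H\"older
continuity they contribute $O(R^{-3/2}(KR)^{-1/2})=O(R^{-29/12})$. The points
outside this shell contribute nothing. By (T2) and the Lipschitz bound, those
inside contribute $O(R^{-1}(KR)^{-1}R^{3/4})=O(R^{-25/12})$. This proves both upper
bounds.

\emph{Step 4: the lower bound for $q=2$.} Here $D=I$. At $|x|=\sin\theta/\theta$,
Step 1 gives $V=(2\theta-\sin2\theta)/(4\theta^2)$. Near $\theta=0$, both $V$ and
$\sqrt{b_0/3}$ are odd analytic functions of $\theta$ with leading term $\theta/3$.
Thus $V-\sqrt{b_0/3}$ is Lipschitz. It is radial, so its finite set of creases is
empty. Also
\[
\widehat{\sqrt{b_0}}(\xi)=-\frac{\cos2\pi|\xi|}{2\pi|\xi|^2}+O(|\xi|^{-3}).
\]
For $|R-R_0|\le1$ and $K=R_0^5$, Lemma \ref{Lsum} and \eqref{Poisson} give
\[
R^2\cD_R(V;0)=-\frac1{2\sqrt3\,\pi}\sum_{k\ne0}\varrho(k/K)
\frac{\cos2\pi R|k|}{|k|^2}+O(1).
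\]

We finish with the classical use of Dirichlet's approximation theorem. For large
$L$, there is $R_0\in[L,\exp(CL^2)]$ such that $\cos2\pi R_0|k|\ge\frac12$ for all
$k\in\Lambda^*$ with $|k|\le L$. Average over $R=R_0+s/L$ against $\rho(s)\,ds$. The
cosine becomes $\widehat\rho(|k|/L)\cos2\pi R_0|k|$. The terms with $|k|>L$ then
sum to $O(1)$. Those with $|k|\le L$ are nonnegative, and their sum is
$\gtrsim\log L\gtrsim\log\log R_0$. Hence
$R^2\cD_R(V;0)\le-c\log\log R$ for some $R$ with $|R-R_0|\le1$. \qed

\section{Proof of Lemmas \ref{Lwall} and \ref{LV}}\label{s:walls}

We apply (T3) to $F$. At a regular point of a hypersurface, denote the two
one-sided gradients by $2(\xi_i,\tau_i)$, $i=1,2$, and put
$p_i=\xi_i-\frac12J_{\tau_i}x$. These are continuous subanalytic functions of the
point. By continuity they satisfy \eqref{HJ} and \eqref{Euler}, and
$\tau_i\in\cK$. By Proposition \ref{prop}(iv), $\tau_i\ne0$ if $F>|x|^2$.

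\subsection{Proof of Lemma \ref{Lwall}}

The set where $F$ is not differentiable is subanalytic of dimension less than
$q+m$. It has finitely many connected analytic strata, so it contains open pieces
of only finitely many hyperplanes.

Let $H=\nu^\perp$ be a wall, and let $U$ be the nonempty open set of regular points
of $H\times\R^m$ where the two gradients differ. Their tangential parts agree. So
on $U$ we have $\tau_1=\tau_2=:\tau$, the difference $p_2-p_1=\xi_2-\xi_1$ is a
nonzero multiple of $\nu$, and $j_H\ne0$. If $j_H<0$ at some point of $U$, the
average of the two gradients is a subgradient there. Then \eqref{HJ} gives
$|\frac12(p_1+p_2)|=|p_1|=|p_2|$, which is impossible. So $j_H>0$ on $U$. Since
$j_H=0$ almost everywhere off $U$, and $U$ is dilation invariant, $\omega_H>0$.

From $E_\tau p_1=x=E_\tau p_2$ we get $E_\tau\nu=0$, that is,
\begin{equation}\label{res}
\nu\in\bigoplus_{k=1}^{m+1}\ker(J_\tau^2+4\pi^2k^2I).
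\end{equation}
Each ray from the origin contains finitely many solutions $\tau$ of \eqref{res},
and $0$ is not a solution. The map $(x,t)\mapsto(p_1,\tau)$ is injective by
\eqref{HJ}, and $\dim U=q+m-1$. So the image under $\tau$ of any open subanalytic
part of $U$ has dimension exactly $m-1$. After shrinking $U$, this image is an
analytic hypersurface which is transverse to rays and meets each at most once. We
may also assume that the set $\mathcal I$ of indices $k$ for which $\nu$ has a
nonzero component in \eqref{res} is constant.

On the open cone over this hypersurface, let $\sigma$ be the function homogeneous
of degree two which equals $4\pi^2$ on the hypersurface. On this cone the minimal
polynomial of $J_\tau^2$ on the vector $\nu$ is
$\prod_{k\in\mathcal I}(z+k^2\sigma(\tau))$. On the other hand, the corresponding
minimal polynomial over the field $\R(\tau)$ is a monic divisor of
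$\det(zI-J_\tau^2)$. By Gauss's lemma its coefficients are polynomials in $\tau$.
The two minimal polynomials agree for generic $\tau$. Comparing their second
coefficients shows that $\sigma$ is a polynomial, hence a quadratic form. It
follows that $\nu\in W_\sigma$.

Conversely, if $\nu'\in W_\sigma$, then $E_\tau^{\mathsf T}\nu'=0$ on $U$. So
$\nu'\cdot x=0$ on $U$, and $\nu'\perp H$. This proves \eqref{W}.

Finally let $d$ be algebraic. In suitable orthonormal coordinates, the vectors of
$\Lambda$ and the matrices $J_\tau$, $\tau\in\mathbb Q^m$, have algebraic entries.
For $k\in\mathcal I$ and $\tau$ in an open cone, $-k^2\sigma(\tau)$ is an eigenvalue
of $J_\tau^2$. Thus $\sigma$ has algebraic coefficients, and $\nu$ is algebraic by
\eqref{W}. In a basis of $\Lambda^*$, the quadratic form
$|\pi_Hk|^2=|k|^2-(\nu\cdot k)^2$ then has algebraic coefficients. By Liouville's
inequality its nonzero values are $\gtrsim|k|^{-A}$ for some $A$. \qed

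\subsection{Proof of Lemma \ref{LV}}

Since $m\ge2$, we have $q\ge3$.

\emph{Step 1: $V$ is Lipschitz.} Let $\kappa=1-|x|^2>0$ and $|x'-x|=s$, with $s$
small compared with $\kappa$. The symmetric difference of $B(x)$ and $B(x')$ lies
in
\[
T_s=\{t:\ |F(x,t)-1|\le Cs\}.
\]
By Proposition \ref{prop}(iv), on $T_s$ we have $|t|\lesssim\kappa^{1/2}$, and
$|\nabla_tF|\gtrsim\kappa^{1/2}$ almost everywhere. In particular, the level sets
of $F(x,\cdot)$ in $T_s$ have dimension at most $m-1$. The coarea formula and (T2)
give
\[
|V(x')-V(x)|\le|T_s|\lesssim s\,\kappa^{-1/2}\kappa^{(m-1)/2}\le s .
\]
Also $V\lesssim(1-|x|^2)_+^{m/2}$. Hence $V$ is Lipschitz on $\R^q$.

\emph{Step 2: exclusion of hyperplanes that miss the origin.} Let
$H=\{\nu\cdot x=\beta\}$, with $|\nu|=1$ and $|\beta|<1$; no other hyperplane can
be a crease. Put
\[
\Sigma_H=\{(x,t)\in\Sigma:\ x\in H,\ |x|<1\}.
\]
By Step 1, $\dim\Sigma_H\le q+m-2$. Let $C$ be the union of the dilates of
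$\Sigma_H$, so that $\dim C\le q+m-1$. The set of nonregular points of $C$ is
dilation invariant. By (T3), the closure $Z$ of its intersection with $\Sigma_H$
has dimension at most $q+m-3$. Near a regular point, $\Sigma_H=C\cap\{F=1\}$ is a
$C^1$ manifold of codimension two, by \eqref{Euler}.

We claim that if $\beta\ne0$, the two gradients agree at every regular point of
$C$, so that $F$ is $C^1$ near such a point. Suppose not. By homogeneity they
differ on a nonempty open subanalytic set $U$ of regular points in $\Sigma_H$. The
normal plane of $U$ contains $(\xi_1,\tau_1)$, $(\xi_2,\tau_2)$ and $(\nu,0)$. Since
$\tau_1,\tau_2\ne0$, there are scalars $\lambda\ne0$ and $\mu$ with
\[
\tau_2=\lambda\tau_1,\qquad\xi_2=\lambda\xi_1+\mu\nu,\qquad p_2=\lambda p_1+\mu\nu .
\]
Euler's identity gives $\lambda+\mu\beta=1$. As the gradients differ, $\mu\ne0$.
The two identities $\xi_i\cdot J_{\tau_i}x=0$ then imply $\nu\cdot J_{\tau_1}x=0$.
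Write $(p,\tau)=(p_1,\tau_1)$ and $n_\tau=E_\tau^{\mathsf T}\nu$. Since
$x=E_\tau p$, we have found that
\begin{equation}\label{three}
|p|=1,\qquad n_\tau\cdot p=\beta,\qquad J_\tau n_\tau\cdot p=0 .
\end{equation}

For fixed $\tau$, the solutions $p$ of \eqref{three} form a set of dimension at
most $q-2$, because $\beta\ne0$. If $J_\tau n_\tau\ne0$, the two linear conditions
are independent, and the dimension is at most $q-3$. But the pairs $(p,\tau)$ coming
from $U$ form a set of dimension $q+m-2$, by \eqref{HJ}. Therefore
\[
J_\tau n_\tau=(I-e^{-J_\tau})\nu
\]
vanishes on an open set of $\tau$, and so for all $\tau$. It follows that
$J_\tau\nu=0$ for all $\tau$, and hence $\nu\cdot p_i=\nu\cdot x=\beta$ for
$i=1,2$. This gives $\beta=\lambda\beta+\mu$. With $\lambda=1-\mu\beta$ we obtain
$\mu(1-\beta^2)=0$, a contradiction. The claim is proved.

If $\beta=0$, then $C$ coincides with $H\times\R^m$ near its regular points. Unless
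$H$ is a wall, the two gradients again agree at all these points.

\emph{Step 3: computation of $w_H$.} Define $j_H$ for the affine hyperplane $H$ by
the same formula as for a wall. For almost every $x\in H$ with $|x|<1$, the slice
$Z(x)$ has dimension at most $m-2$. Fix such an $x$. The $\delta$-neighborhood of
$Z(x)$ is covered by $O(\delta^{2-m})$ balls of radius $O(\delta)$. As in Step 1,
the coarea formula and (T2) show that it meets $T_s$ in a set of measure
$O_x(s\delta)$. So it contributes $O_x(\delta)$ to the difference quotient defining
$w_H(x)$.

By Step 2, near each point of $\Sigma(x)\setminus Z(x)$ the functions
$(s,t)\mapsto F(x\pm s\nu,t)$ are $C^1$ for small $s\ge0$, with nonzero gradient in
$t$. Apply the implicit function theorem with a partition of unity in $t$. Letting
$s\to0$ and then $\delta\to0$, we obtain
\[
w_H(x)=\int_{\Sigma(x)}\frac{j_H(x,t)}{|\nabla_tF(x,t)|}\,d\cH^{m-1}(t).
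\]
By Step 2 this vanishes unless $H$ is a wall.

Let $H$ be a wall, and put
\[
I(r)=\int_{\{x\in H:\,|x|^2<r\}}\int_{\{F(x,\cdot)=r\}}
\frac{j_H}{|\nabla_tF|}\,d\cH^{m-1}dx .
\]
Under the dilations, $j_H$ is homogeneous of degree one and $\nabla_tF$ of degree
zero. So $I(r)=r^{Q/2-1}I(1)$. The coarea formula now gives
\[
\int_{B\cap(H\times\R^m)}j_H=\int_0^1I(r)\,dr=\frac2Q\int_Hw_H .
\]
Thus $\int_Hw_H=2\omega_H$. This is positive by Lemma \ref{Lwall}, so every wall is
a crease. \qed

\begin{thebibliography}{99}\small
\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive
Introduction to Sub-Riemannian Geometry}, Cambridge Univ. Press, 2020.
\bibitem{AG} A. Agrachev and J.-P. Gauthier, On the subanalyticity of
Carnot--Carath\'eodory distances, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 18 (2001).
\bibitem{BW} F. Barroero and M. Widmer, Counting lattice points and o-minimal
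structures, \emph{Int. Math. Res. Not.} (2014).
\bibitem{BL} E. Breuillard and E. Le Donne, On the rate of convergence to the
asymptotic cone for nilpotent groups and subFinsler geometry, \emph{Proc. Natl.
Acad. Sci. USA} 110 (2013).
\bibitem{CT} E. Campolongo and K. Taylor, Lattice points close to the Heisenberg
spheres, \emph{Matematica} 2 (2023).
\bibitem{CM1} R. Cluckers and D. J. Miller, Stability under integration of sums of
products of real globally subanalytic functions and their logarithms, \emph{Duke
Math. J.} 156 (2011).
\bibitem{CM2} R. Cluckers and D. J. Miller, Bounding the decay of oscillatory
integrals with a constructible amplitude function and a globally subanalytic phase
function, \emph{J. Fourier Anal. Appl.} 22 (2016); arXiv:1304.6102.
\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume
des sous-analytiques, \emph{Illinois J. Math.} 44 (2000).
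\bibitem{DMi} L. van den Dries and C. Miller, Geometric categories and o-minimal
structures, \emph{Duke Math. J.} 84 (1996).
\bibitem{DM} M. Duchin and C. Mooney, Fine asymptotic geometry in the Heisenberg
group, \emph{Indiana Univ. Math. J.} 63 (2014).
\bibitem{GNT} R. Garg, A. Nevo and K. Taylor, The lattice point counting problem on
the Heisenberg groups, \emph{Ann. Inst. Fourier} 65 (2015).
\bibitem{Ga1} Y. A. Gath, On the best possible exponent for the error term in the
lattice point counting problem on the first Heisenberg group, arXiv:1710.02995.
\bibitem{Ga2} Y. A. Gath, On an analogue of the Gauss circle problem for the
Heisenberg groups, arXiv:1912.06263.
\bibitem{Go} F. G\"otze, Lattice point problems and values of quadratic forms,
\emph{Invent. Math.} 157 (2004).
\bibitem{Hl} E. Hlawka, \"Uber Integrale auf konvexen K\"orpern I, \emph{Monatsh.
Math.} 54 (1950).
\bibitem{LNNR} E. Le Donne, L. Nalon, S. Nicolussi Golo and S.-Y. Ryoo, Asymptotics
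of Riemannian Lie groups with nilpotency step 2, arXiv:2503.00560.
\bibitem{Li} H.-Q. Li, The Carnot--Carath\'eodory distance on $2$-step groups,
arXiv:2112.07822.
\bibitem{LZ} H.-Q. Li and Y. Zhang, Sub-Riemannian geometry on some step-two Carnot
groups, arXiv:2102.09860.
\bibitem{Mao} S.-C. Mao, Lattice point counting problems on step-two nilpotent Lie
groups, arXiv preprint, May 2026.
\bibitem{MY} S.-C. Mao and S. Yang, Lattice point counting in Cygan--Kor\'anyi
balls on Heisenberg groups, arXiv:2607.10971.
\bibitem{MM} A. Montanari and D. Morbidelli, SubRiemannian cut time and cut locus
in Reiter--Heisenberg groups, arXiv:2312.14771.
\bibitem{Pa} P. Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans
les nilvari\'et\'es, \emph{Ergodic Theory Dynam. Systems} 3 (1983).
\bibitem{Ra} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer,
1972.
\bibitem{St} M. Stoll, On the asymptotics of the growth of 2-step nilpotent groups,
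\emph{J. London Math. Soc.} 58 (1998).
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function},
2nd ed., Oxford Univ. Press, 1986.
\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth
Analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}
\end{document}
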